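\documentclass[12pt]{amsart}
\usepackage{url,cite,hyperref,amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spg}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

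\begin{document}

\title[Lattices and residual finite dimensionality]{On lattices whose
  C*-algebras are not residually finite dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove that the full C*-algebra of a lattice in $\Spg(n,1)$,
  $n\geq 5$, is never residually finite dimensional. In particular,
  there are linear hyperbolic groups whose finite dimensional unitary
  representations are not dense in the unitary dual. The proof does
  not use the congruence subgroup property, which is open for these
  lattices, and it applies to many cocompact lattices of higher rank
  as well. For torsion-free cocompact lattices in $\Spg(n,1)$,
  $n\geq5$, we also find a subgroup of infinite rank in the K-theory
  of the full C*-algebra that is annihilated by the regular
  representation and by all finite dimensional representations.
\end{abstract}

\maketitle

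\section{Introduction}

Choi proved in \cite{Choi} that the full C*-algebra of a free group is
residually finite dimensional (RFD, see Definition~\ref{def:rfd}). A
finitely generated group with an RFD C*-algebra must be residually
finite, and for amenable groups this is also sufficient
\cite{BekkaLouvet}. Bekka \cite{Bekka} found that it is not sufficient
in general: $C^*(\SL_n(\Z))$ is not RFD for $n\geq3$. Lubotzky and
Shalom \cite{LS} then studied the stronger property FD, established it
for surface groups and some lattices in $\SL_2(\C)$, and asked whether
an infinite group with Kazhdan's property (T) can have it. These works
leave open the following problem: for which lattices $\Gamma$ in
simple Lie groups is $C^*(\Gamma)$ RFD?

The lattices in $\Spg(n,1)$, $n\geq2$, lie between the two kinds of
known examples. The cocompact ones are hyperbolic groups, like free
groups and surface groups. All of them have property (T) and are
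superrigid, like $\SL_3(\Z)$. Bekka's argument rests on the congruence
subgroup property, which describes all the finite quotients of
$\SL_n(\Z)$. For lattices in $\Spg(n,1)$ the congruence subgroup
problem is unsolved, so one has no list of the finite dimensional
representations. To our knowledge it has not been decided for any of
these lattices whether $C^*(\Gamma)$ is RFD.

Some related facts are known. By a theorem of Wang \cite{Wang}, each
finite dimensional irreducible representation of a Kazhdan group is
isolated in the unitary dual. This rules out property FD whenever such
a representation has infinite image, as happens for cocompact lattices
in $\Spg(n,1)$. By itself it does not rule out the RFD property, since
the isolated representation is finite dimensional. A hyperbolic group
that is not residually finite has recently been announced
\cite{OpenAI}; its C*-algebra cannot be RFD, but the group is not
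linear. We refer to \cite{FFW} for recent positive results and open
problems.

We prove three things. The first is that $C^*(\Gamma)$ is not RFD for
any lattice $\Gamma$ in $\Spg(n,1)$ with $n\geq5$
(Corollary~\ref{cor:main}). The same holds for many lattices of higher
rank (Theorem~\ref{thm:forms}). The obstruction is a family of
non-zero projections in $C^*(\Gamma)$, which come from an arithmetic
subgroup defined over a \emph{larger} number field than $\Gamma$. The
second is that, for torsion-free cocompact lattices in $\Spg(n,1)$,
$n\geq5$, such projections generate a subgroup of infinite rank in
$K_0(C^*(\Gamma))$ (Theorem~\ref{thm:K}). The third is that they are
detected by finite dimensional asymptotic representations, although no
genuine finite dimensional representation detects them
(Theorem~\ref{thm:asymptotic}).

Among the simple Lie groups of rank one with property (T), our method
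leaves out $\Spg(2,1)$, $\Spg(3,1)$, $\Spg(4,1)$ and $F_{4(-20)}$. It
does not settle the question of Lubotzky and Shalom for general
Kazhdan groups.

\subsection{Organization of the paper}

In Section~\ref{subsec:unreachable} we reduce the problem to finding a
representation of a Kazhdan subgroup that occurs in no finite
dimensional representation of $\Gamma$.

In Section~\ref{subsec:fields} we obtain such representations from
field extensions. Superrigidity determines a representation of
$\Gamma$ only on a subgroup of finite index, but the property we need
is insensitive to finite index. This is why the congruence subgroup
problem plays no role.

Section~\ref{subsec:forms} constructs the subgroups by means of
hermitian forms and completes the proof of the first result.

Section~\ref{sec:K} treats K-theory and asymptotic representations,
and ends with two questions.

\subsection{Some consequences}

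Let $D$ be the algebra of Hamilton quaternions over $\Q(\sqrt2)$, and
consider the hermitian form
\[
  \bar x_1x_1+\dots+\bar x_5x_5-\sqrt2\,\bar x_6x_6
\]
on $D^6$. Its isometries with entries in a fixed order of $D$ form a
cocompact lattice in $\Spg(5,1)$. By Corollary~\ref{cor:main} this is
a linear, hence residually finite, hyperbolic group whose full
C*-algebra is not RFD.

Now let $\Gamma$ be any lattice in $\Spg(n,1)$, $n\geq5$, cocompact or
not. Then $\Gamma$ does not have property FD. It therefore does not
have Kechris's property MD, which implies FD \cite{Kechris}.

Since $\Gamma$ has property (T), every amenable trace on $C^*(\Gamma)$
is a weak-$*$ limit of traces of finite dimensional representations
(see \cite{Kirchberg} and \cite[Section~4.1]{Brown}). Hence
$C^*(\Gamma)$ has no faithful amenable trace. In particular it does
not embed in the hyperfinite II$_1$ factor, although the residually
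finite group $\Gamma$ embeds in the unitary group of that factor.

\subsection{Definitions and notation}

Representations are unitary; for other linear actions we use the word
homomorphism. We write $C^*(\Gamma)$ for the full C*-algebra of a
countable discrete group $\Gamma$. If $\Lambda\leq\Gamma$, the natural
map $C^*(\Lambda)\to C^*(\Gamma)$ is injective
\cite[Proposition~2.5.8]{BO}, and we treat it as an inclusion.

\begin{definition}
  \label{def:rfd}
  Let $J(\Gamma)\subseteq C^*(\Gamma)$ be the intersection of the
  kernels of all finite dimensional representations. The algebra
  $C^*(\Gamma)$ is \emph{residually finite dimensional} if
  $J(\Gamma)=0$. The group $\Gamma$ has \emph{property FD} if the
  representations that factor through finite quotients of $\Gamma$
  already separate the points of $C^*(\Gamma)$.
\end{definition}

We use Wang's theorem in its C*-algebraic form, for which see also
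\cite{Valette} and \cite[Chapter~17]{BO}.

\begin{theorem}[Wang \cite{Wang}]
  \label{thm:wang}
  Let $\Lambda$ have property (T) and let $\pi$ be a finite
  dimensional irreducible representation of $\Lambda$. There is a
  central projection $z_\pi\in C^*(\Lambda)$ such that, for every
  representation $\sigma$ of $\Lambda$, the operator $\sigma(z_\pi)$
  is the projection onto the $\pi$-isotypic subspace of $\sigma$.
\end{theorem}

The $z_\pi$ are called \emph{Kazhdan projections}. They are non-zero,
and inequivalent representations give orthogonal projections.

A connected non-compact simple Lie group with finite center has
property (T) exactly when it has real rank at least two or is locally
isomorphic to $\Spg(n,1)$, $n\geq2$, or to $F_{4(-20)}$. Its lattices
then have property (T) as well. See \cite{BHV}.

\section{Residual finite dimensionality and lattices}

\subsection{Representations of Kazhdan subgroups}
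\label{subsec:unreachable}

The Kazhdan projections of $\Gamma$ itself never lie in $J(\Gamma)$,
but those of a subgroup may.

\begin{definition}
  Let $\Lambda\leq\Gamma$. A finite dimensional irreducible
  representation $\pi$ of $\Lambda$ is \emph{unreachable from
    $\Gamma$} if it is not contained in $\rho|_\Lambda$ for any finite
  dimensional representation $\rho$ of $\Gamma$.
\end{definition}

\begin{lemma}
  \label{lem:unreachable}
  Suppose that $\Lambda\leq\Gamma$ has property (T) and that $\pi$ is
  unreachable from $\Gamma$. Then $z_\pi$ is a non-zero projection in
  $J(\Gamma')$ for every countable group $\Gamma'$ containing
  $\Gamma$.
\end{lemma}

\begin{proof}
  The projection $z_\pi$ is non-zero in
  $C^*(\Lambda)\subseteq C^*(\Gamma')$. A finite dimensional
  representation $\rho$ of $\Gamma'$ restricts to one of $\Gamma$, so
  $\rho|_\Lambda$ does not contain $\pi$. Thus $\rho(z_\pi)=0$ by
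  Theorem~\ref{thm:wang}.
\end{proof}

\subsection{Subgroups defined over a larger field}
\label{subsec:fields}

Our references for arithmetic groups are \cite{Margulis, Morris, PR}.
If $\bG$ is an algebraic group over a number field $k$ and $v$ is a
real place of $k$, we put $G_v=\bG(k_v)$. The image of
$\gamma\in\bG(k)$ in $G_v$ is written $\gamma_v$.

\begin{definition}
  A pair $(k,\bG)$ is \emph{admissible} if
  \begin{enumerate}
  \item $k$ is a totally real number field,
  \item $\bG$ is a connected, simply connected, absolutely almost
    simple algebraic group over $k$, and
  \item $G_v$ is non-compact for exactly one real place $v=v_0$, and
    $G_{v_0}$ has property (T).
  \end{enumerate}
  An \emph{arithmetic subgroup} is a subgroup of $\bG(k)$
  commensurable with $\bG(\mathcal O_k)$.
\end{definition}

Let $(k,\bG)$ be admissible and let $\Gamma$ be an arithmetic
subgroup. The groups $G_v$ are connected because $\bG$ is simply
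connected. Put
\[
  K=\prod_{v\neq v_0}G_v,
  \qquad
  \gamma_K=(\gamma_v)_{v\neq v_0}\in K,
\]
where $v$ runs over the real places. The group $K$ is compact, and it
is trivial if $k=\Q$. By the theorem of Borel and Harish-Chandra,
$\gamma\mapsto\gamma_{v_0}$ embeds $\Gamma$ as a lattice in $G_{v_0}$.
In particular $\Gamma$ has property (T). If $k\neq\Q$, then $\bG$ is
anisotropic over $k$ and this lattice is cocompact.

\begin{lemma}
  \label{lem:dense}
  The set $\{\gamma_K:\gamma\in\Gamma\}$ is dense in $K$.
\end{lemma}

\begin{proof}
  The group $\Res_{k/\Q}\bG$ is almost $\Q$-simple, and its group of
  real points $G_{v_0}\times K$ is not compact. By Borel's density
  theorem for arithmetic groups \cite[Theorem~1]{Borel}, $\Gamma$ is
  Zariski dense in it. The closure of the image of $\Gamma$ in $K$ is
  therefore Zariski dense in $K$. A compact linear group is real
  algebraic, so this closure is $K$.
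\end{proof}

The main external input is superrigidity. It is due to Margulis in
higher rank \cite[Chapter~VIII]{Margulis}, and to Corlette
\cite{Corlette} and Gromov and Schoen \cite{GS} in rank one. For the
formulation below in the rank one case, see also \cite{BassLubotzky}.

\begin{theorem}[Superrigidity]
  \label{thm:superrigid}
  Let $(k,\bG)$ be admissible and let $\Gamma$ be an arithmetic
  subgroup. For every homomorphism $\rho\colon\Gamma\to\GL_m(\C)$
  there are a continuous homomorphism
  $\tilde\rho\colon G_{v_0}\times K\to\GL_m(\C)$ and a subgroup
  $\Gamma_\rho\leq\Gamma$ of finite index such that
  $\rho(\gamma)=\tilde\rho(\gamma_{v_0},\gamma_K)$ for all
  $\gamma\in\Gamma_\rho$.
\end{theorem}

\begin{lemma}
  \label{lem:unitary}
  If $\rho$ is unitary, there is a continuous homomorphism
  $\tau\colon K\to\GL_m(\C)$ with $\rho(\gamma)=\tau(\gamma_K)$ for
  all $\gamma\in\Gamma_\rho$.
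\end{lemma}

\begin{proof}
  For $\gamma\in\Gamma_\rho$ we have
  $\tilde\rho(\gamma_{v_0},1)=\rho(\gamma)\tilde\rho(1,\gamma_K)^{-1}$.
  These operators form a bounded group, so they preserve an inner
  product on $\C^m$. By the Borel density theorem, a vector fixed by a
  lattice in a continuous finite dimensional linear action of
  $G_{v_0}$ is fixed by $G_{v_0}$. Applying this to the action on
  hermitian forms, we see that $\tilde\rho(G_{v_0}\times1)$ preserves
  the same inner product. A connected non-compact simple Lie group has
  no non-trivial finite dimensional unitary representation. Hence
  $\tilde\rho$ is trivial on $G_{v_0}$, and we take
  $\tau=\tilde\rho|_K$.
\end{proof}

Up to finite index, then, a finite dimensional representation of
$\Gamma$ does not involve the place $v_0$. A subgroup defined over a
larger field has several places above $v_0$, and it can be compact at
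some of them.

\begin{theorem}
  \label{thm:criterion}
  Let $(k,\bG)$ and $(l,\bH)$ be admissible, where $l$ is a proper
  extension of $k$. Suppose that there is a $k$-homomorphism
  $j\colon\Res_{l/k}\bH\to\bG$ with finite kernel. Let $\Gamma$ be an
  arithmetic subgroup of $\bG(k)$. Then the following hold.
  \begin{enumerate}
  \item[(i)] The map $j$ embeds some arithmetic subgroup $\Lambda$ of
    $\bH(l)$ in $\Gamma$.
  \item[(ii)] There is a place $w_1$ of $l$ above $v_0$ such that
    $H_{w_1}$ is compact.
  \item[(iii)] For any such $\Lambda$ and $w_1$, the non-trivial
    irreducible representations of the compact group $H_{w_1}$
    restrict to pairwise inequivalent irreducible representations of
    $\Lambda$, all unreachable from $\Gamma$.
  \end{enumerate}
  In particular, $J(\Gamma')$ contains infinitely many pairwise
  orthogonal non-zero projections for every countable group $\Gamma'$
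  containing $\Gamma$.
\end{theorem}

\begin{proof}
  A $k$-homomorphism carries a finite index subgroup of any arithmetic
  subgroup into $\Gamma$ \cite[Section~4.1]{PR}. By Selberg's lemma we
  may therefore choose a torsion-free arithmetic subgroup
  $\Lambda\leq\bH(l)$ with $j(\Lambda)\subseteq\Gamma$. Since $\ker j$
  is finite, $j$ is injective on $\Lambda$. This proves (i).

  For each real place $v$ of $k$, the map $j$ induces a continuous
  homomorphism with finite kernel
  \[
    j_v\colon\prod_{w\mid v}H_w\to G_v,
    \qquad
    j(\lambda)_v=j_v\big((\lambda_w)_{w\mid v}\big)
    \quad\text{for }\lambda\in\bH(l).
  \]
  Let $w_0$ be the place at which $\bH$ is non-compact. The group
  $H_{w_0}$ has no non-trivial continuous homomorphism to a compact
  Lie group, so $w_0$ lies above $v_0$. As $l$ is totally real, there
  are $[l:k]\geq2$ real places above $v_0$. Any of them other than
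  $w_0$ serves as $w_1$. This proves (ii).

  Let $H'$ be the product of the $H_w$ over the real places $w$ that
  do not lie above $v_0$, and write $\lambda'$ for the image of
  $\lambda$ in $H'$. The maps $j_v$ with $v\neq v_0$ combine to a
  continuous homomorphism $j'\colon H'\to K$ such that
  \begin{equation}
    \label{eq:places}
    j(\lambda)_K=j'(\lambda').
  \end{equation}
  Neither $w_0$ nor $w_1$ occurs in $H'$. Lemma~\ref{lem:dense},
  applied to $(l,\bH)$, thus shows that every finite index subgroup of
  $\Lambda$ has dense image in $H_{w_1}\times H'$. In particular the
  irreducible representations of $H_{w_1}$ remain irreducible and
  pairwise inequivalent on $\Lambda$.

  Let $\pi$ be a non-trivial one. Let $\rho$ be a finite dimensional
  representation of $\Gamma$, and let $T$ be a linear map with
  $T\pi(\lambda_{w_1})=\rho(j(\lambda))T$ for all $\lambda\in\Lambda$.
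  Take $\Gamma_\rho$ and $\tau$ from Lemma~\ref{lem:unitary}. By
  \eqref{eq:places},
  \[
    T\pi(\lambda_{w_1})=\tau(j'(\lambda'))\,T
  \]
  for all $\lambda$ in the finite index subgroup
  $\Lambda\cap j^{-1}(\Gamma_\rho)$. By density and continuity,
  \[
    T\pi(a)=\tau(j'(b))\,T
    \quad\text{for all }(a,b)\in H_{w_1}\times H'.
  \]
  Setting $b=1$ and integrating over $a$ gives
  $T=T\int\pi(a)\,da=0$. This proves (iii).

  The infinite compact group $H_{w_1}$ has infinitely many irreducible
  representations, and $\Lambda$ has property (T). The last assertion
  now follows from Lemma~\ref{lem:unreachable}.
\end{proof}

\subsection{Lattices defined by hermitian forms}
\label{subsec:forms}

Let $k$ be a totally real number field with a distinguished real place
$v_0$. Let $D$ be a totally definite quaternion algebra over $k$, or a
totally imaginary quadratic extension of $k$, or $k$ itself. Give $D$
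its standard involution, whose set of fixed elements is $k$, and put
$\delta=\dim_kD\in\{4,2,1\}$.

Let $h$ be a non-degenerate hermitian form on a right $D$-vector space
$V$. Assume that $h$ has signature $(p,q)$ at $v_0$ and is positive
definite at the other real places. Let $\bG_h$ be the special unitary
group of $h$ if $\delta\in\{4,2\}$, and its spin group if $\delta=1$.
Then $\bG_h(k_{v_0})$ is $\Spg(p,q)$, $\SU(p,q)$ or $\Spin(p,q)$
respectively.

\begin{lemma}
  \label{lem:subform}
  Let $g$ be a non-degenerate hermitian form of dimension $s$ over
  $D$. Suppose that at every real place the positive and negative
  indices of $g$ are at most those of $h$, and that
  $\delta(p+q-s+1)\geq4$. Then $g$ is isometric to the restriction of
  $h$ to a subspace of $V$.
\end{lemma}

\begin{proof}
  Diagonalize $g$ as $\langle a_1,\dots,a_s\rangle$ with
  $a_i\in k^\times$. Let $i\leq s$, and suppose that we have found
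  orthogonal vectors $e_1,\dots,e_{i-1}\in V$ with $h(e_t,e_t)=a_t$.
  On their orthogonal complement, $x\mapsto h(x,x)$ is a
  non-degenerate quadratic form over $k$ in $\delta(p+q-i+1)\geq4$
  variables. It represents $a_i$ at each real place by the assumption
  on the indices. It represents $a_i$ at each finite place because a
  non-degenerate form in at least four variables over a
  non-archimedean completion of $k$ represents every non-zero element.
  The Hasse--Minkowski theorem \cite[\S66]{OMeara} now provides $e_i$.
\end{proof}

The subgroups in the next proof are obtained by restriction of
scalars. This is a known source of totally geodesic subspaces; see
\cite{BBKS} for real hyperbolic lattices.

\begin{theorem}
  \label{thm:forms}
  Assume one of the following:
  \begin{enumerate}
  \item $\delta=4$, $p\geq5$ and $q\geq1$;
  \item $\delta=2$, $p\geq6$, $q\geq2$ and $p+q\geq9$;
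  \item $\delta=1$, $p\geq8$, $q\geq2$ and $p+q\geq13$.
  \end{enumerate}
  If a countable group $\Gamma$ contains a copy of an arithmetic
  subgroup of $\bG_h(k)$, then $J(\Gamma)$ contains infinitely many
  pairwise orthogonal non-zero projections.
\end{theorem}

\begin{proof}
  The pair $(k,\bG_h)$ is admissible. We construct $l$, $\bH$ and $j$
  as in Theorem~\ref{thm:criterion}.

  Choose a positive integer $d$ that is not a square in $k$, and put
  $l=k(\sqrt d)$. This field is totally real. Let $w_0$ and $w_1$ be
  its two places above $v_0$. By weak approximation there is
  $\alpha\in l$ that is negative at $w_0$ and positive at all other
  real places. The algebra $D_l=D\otimes_kl$ is of the same kind over
  $l$ as $D$ is over $k$.

  Put $(a,b)=(2,1)$, $(2,2)$ or $(3,2)$ in cases (1), (2) and (3)
  respectively. On $W=D_l^{\,a+b}$ consider the hermitian form
  \[
    h'=\langle\,\underbrace{1,\dots,1}_{a},
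    \underbrace{\alpha,\dots,\alpha}_{b}\,\rangle,
  \]
  and let $\bH=\bG_{h'}$. The group $H_{w_0}$ is $\Spg(2,1)$,
  $\SU(2,2)$ or $\Spin(3,2)$, each of which has property (T). The
  other $H_w$ are compact. So $(l,\bH)$ is admissible.

  Regard $W$ as a $D$-vector space of dimension $s=2(a+b)$, with the
  hermitian form
  \[
    g=(\mathrm{id}_D\otimes\Tr_{l/k})\circ h'.
  \]
  At a real place $v$ of $k$ we have
  \begin{equation}
    \label{eq:split}
    W\otimes_kk_v=\bigoplus_{w\mid v}W\otimes_ll_w,
  \end{equation}
  and $g$ becomes the orthogonal sum of the two completions of $h'$.
  Thus $g$ is positive definite at $v\neq v_0$. At $v_0$ its signature
  is $(2a+b,b)$, which is $(5,1)$, $(6,2)$ or $(8,2)$. Since $s$ is
  $6$, $8$ or $10$, the inequality $\delta(p+q-s+1)\geq4$ reads
  $p+q\geq6$, $p+q\geq9$ or $p+q\geq13$. Lemma~\ref{lem:subform}
  therefore identifies $(W,g)$ with a non-degenerate subspace of
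  $(V,h)$.

  A $D_l$-linear isometry of $h'$ is a $D$-linear isometry of $g$, and
  it extends to $V$ by the identity on $W^\perp$. This defines a
  $k$-homomorphism with finite kernel from $\Res_{l/k}\bH$ to the
  isometry group of $h$. Its domain is connected and semisimple, so it
  takes values in the special unitary or special orthogonal group. In
  the orthogonal case it lifts to the spin group, because the domain
  is simply connected. We obtain $j$, and
  Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{corollary}
  \label{cor:main}
  Let $\Gamma$ be a lattice in one of the following groups:
  \begin{enumerate}
  \item $\Spg(n,1)$ with $n\geq5$, or more generally $\Spg(p,q)$ with
    $p\geq5$ and $q\geq1$;
  \item $\SO(p,q)$ with $p\geq8$, $q\geq2$ and $p+q\geq13$ odd.
  \end{enumerate}
  Then $C^*(\Gamma)$ is not residually finite dimensional.
\end{corollary}

\begin{proof}
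  These lattices are arithmetic \cite{Margulis, Corlette, GS}. We use
  the classification of arithmetic lattices of types C and B
  \cite[Section~18.5]{Morris}. In case (1) it gives a form $h$ as
  above with $\delta=4$, and an isomorphism
  $\bG_h(k_{v_0})\cong\Spg(p,q)$ under which $\bG_h(\mathcal O_k)$ is
  commensurable with $\Gamma$. In case (2) the same holds with
  $\delta=1$, up to the finite covering by the spin group. (The
  classification gives a form that is definite away from $v_0$;
  multiplying it by a suitable element of $k^\times$ produces our sign
  conventions.) In both cases $\Gamma$ contains a copy of a
  torsion-free arithmetic subgroup of $\bG_h(k)$, so
  Theorem~\ref{thm:forms} applies.
\end{proof}

\section{K-theory and asymptotic representations}
\label{sec:K}

Throughout this section $\Gamma$ is a torsion-free cocompact lattice
in $\Spg(n,1)$, $n\geq5$. Let $X$ be quaternionic hyperbolic
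$n$-space, scaled to have curvature at most $-1$.

As in the proof of Corollary~\ref{cor:main}, identify $\Spg(n,1)$ with
$\bG_h(k_{v_0})$ so that $\Gamma$ contains an arithmetic subgroup with
finite index. Let $\Lambda\leq\Gamma$ be the subgroup supplied by
Theorem~\ref{thm:criterion} for the data in the proof of
Theorem~\ref{thm:forms}. By \eqref{eq:split} there is an orthogonal
decomposition
\[
  V\otimes_kk_{v_0}=W_0\oplus W_1\oplus W_2
\]
into subspaces of signatures $(2,1)$, $(3,0)$ and $(n-5,0)$. The group
$\Lambda$ acts on $W_0$ as a cocompact lattice in $H_{w_0}=\Spg(2,1)$,
on $W_1$ as a dense subgroup of $H_{w_1}=\Spg(3)$, and trivially on
$W_2$.

The negative lines in $W_0$ form a totally geodesic subspace
$Y\subseteq X$. Its stabilizer in $\Gamma$ is
\[
  \Delta=\Gamma\cap\big(\Spg(2,1)\times\Spg(n-2)\big).
\]
The group $\Delta$ acts freely and properly on $Y$ and contains the
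cocompact group $\Lambda$. So $[\Delta:\Lambda]<\infty$, and $\Delta$
has property (T). Let $L$ be the closure of the image of $\Delta$ in
$\Spg(n-2)$. It contains $H_{w_1}$ with finite index, so $H_{w_1}$ is
its identity component.

Let $\mathcal R$ be the infinite set of equivalence classes of
irreducible representations of $L$ that are non-trivial on $H_{w_1}$.
We regard them as pairwise inequivalent irreducible representations of
$\Delta$. Since $H_{w_1}$ is normal in $L$, they have no non-zero
$H_{w_1}$-fixed vectors. By Theorem~\ref{thm:criterion}(iii) they are
unreachable from $\Gamma$, and hence
\begin{equation}
  \label{eq:inJ}
  z_\pi\in J(\Gamma)\quad\text{for all }\pi\in\mathcal R,
\end{equation}
where $z_\pi$ now denotes the Kazhdan projection in $C^*(\Delta)$.

\subsection{Induced representations as compact perturbations}

Put $\Omega=\Delta\backslash\Gamma$, with base point $x_0=\Delta$. Let
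$\theta$ be a representation of $\Delta$ on $\C^N$. We realize
$\Ind_\Delta^\Gamma\theta$ by right translations on the space of
functions $f\colon\Gamma\to\C^N$ such that
\[
  f(\lambda\gamma)=\theta(\lambda)f(\gamma)
  \quad(\lambda\in\Delta,\ \gamma\in\Gamma),
  \qquad
  \sum_{\Delta\gamma\in\Omega}\|f(\gamma)\|^2<\infty.
\]
The functions supported on $\Delta$ form a copy of $\theta$.

\begin{lemma}
  \label{lem:mackey}
  Every finite dimensional $\Delta$-invariant subspace of
  $\Ind_\Delta^\Gamma\theta$ lies in this copy of $\theta$.
\end{lemma}

\begin{proof}
  Let $f_1,\dots,f_r$ be an orthonormal basis of such a subspace. The
  function $\Delta\gamma\mapsto\sum_i\|f_i(\gamma)\|^2$ is summable on
  $\Omega$ and constant on $\Delta$-orbits. It therefore suffices to
  show that $\{x_0\}$ is the only finite $\Delta$-orbit.

  If $\Delta\gamma$ has a finite orbit, then
  $\Delta\cap\gamma^{-1}\Delta\gamma$ has finite index in $\Delta$.
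  This subgroup acts cocompactly on $Y$ and preserves $\gamma^{-1}Y$,
  so $Y$ lies in a bounded neighborhood of $\gamma^{-1}Y$. Every
  geodesic line in $Y$ then has both endpoints in the boundary of
  $\gamma^{-1}Y$, and so lies in $\gamma^{-1}Y$. Comparing dimensions
  gives $Y=\gamma^{-1}Y$, that is, $\gamma\in\Delta$.
\end{proof}

A \emph{cocycle} is a map $c\colon\Omega\times\Gamma\to U(N)$ with
$c(x,gg')=c(x,g)c(xg,g')$. It defines a representation $\sigma_c$ on
$\ell^2(\Omega,\C^N)$ by
\[
  (\sigma_c(g)\xi)(x)=c(x,g)\,\xi(xg).
\]
The constant cocycle gives the representation $\sigma_1$ induced from
the trivial representation of $\Delta$ on $\C^N$. In the next proof we
pull back a bundle along a contracting map, a device familiar from the
construction of almost flat bundles \cite{CGM}.

\begin{proposition}
  \label{prop:cocycle}
  Let $\pi$ be a finite dimensional representation of $\Delta$. There
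  are $m\geq1$ and a cocycle $c$ with values in $U(N)$, $N=m\dim\pi$,
  such that $\sigma_c$ is equivalent to
  $\Ind_\Delta^\Gamma(\pi^{\oplus m})$ and
  \begin{equation}
    \label{eq:decay}
    \lim_{x\to\infty}\|c(x,g)-1\|=0
    \quad\text{for every }g\in\Gamma.
  \end{equation}
  Consequently $\sigma_c(a)-\sigma_1(a)$ is compact for every
  $a\in C^*(\Gamma)$.
\end{proposition}

\begin{proof}
  Let $E$ be the flat bundle with holonomy $\pi$ over the closed
  manifold $M=\Delta\backslash Y$. Its rational Chern classes vanish,
  so $[E]-\dim\pi$ is a torsion element of $K^0(M)$. A stably trivial
  complex bundle of rank at least $\dim M$ is trivial. Hence
  $E^{\oplus m}$ is trivial for some $m$. Put $\theta=\pi^{\oplus m}$.
  An orthonormal frame of $E^{\oplus m}$ is a continuous map
  \[
    u\colon Y\to U(N)
    \quad\text{with}\quad
    u(\lambda y)=\theta(\lambda)u(y)
    \quad(\lambda\in\Delta,\ y\in Y).
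  \]
  Since $\theta$ is unitary and $M$ is compact, $u$ is uniformly
  continuous.

  Let $r\colon X\to Y$ be the nearest point projection, which is
  $\Delta$-equivariant. Fix $o\in Y$ and set
  $U(\gamma)=u(r(\gamma o))$. Then
  $U(\lambda\gamma)=\theta(\lambda)U(\gamma)$, so
  \[
    c(\Delta\gamma,g)=U(\gamma)^*U(\gamma g)
  \]
  is a well defined cocycle. The unitary that sends $f$ to the
  function $\Delta\gamma\mapsto U(\gamma)^*f(\gamma)$ intertwines
  $\Ind_\Delta^\Gamma\theta$ with $\sigma_c$.

  For each $t>0$ the group $\Delta$ acts cocompactly on the closed
  $t$-neighborhood of $Y$. As $\Gamma$ acts properly on $X$, it
  follows that $d(\gamma o,Y)\to\infty$ when $\Delta\gamma\to\infty$
  in $\Omega$. Because the curvature is at most $-1$, the map $r$
  shortens paths that stay at distance at least $t$ from $Y$ by a
  factor of at least $\cosh t$. Fix $g$ and put $\ell=d(o,go)$.
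  Applying this to the geodesic from $\gamma o$ to $\gamma go$ gives
  \[
    d\big(r(\gamma o),r(\gamma go)\big)
    \leq\frac{\ell}{\cosh\big(d(\gamma o,Y)-\ell\big)}
    \quad\text{whenever }d(\gamma o,Y)\geq\ell.
  \]
  Now \eqref{eq:decay} follows from the uniform continuity of $u$.

  The operator $\sigma_c(g)-\sigma_1(g)$ is $\sigma_1(g)$ followed by
  multiplication by $c(\cdot,g)-1$, so it is compact by
  \eqref{eq:decay}. The last assertion follows by linearity and
  continuity.
\end{proof}

\begin{theorem}
  \label{thm:K}
  The classes $[z_\pi]$, $\pi\in\mathcal R$, are linearly independent
  over $\Z$ in $K_0(C^*(\Gamma))$. They are annihilated by the map to
  $K_0(C^*_r(\Gamma))$ and by the map induced by any finite
  dimensional representation.
\end{theorem}

\begin{proof}
  Fix $\pi\in\mathcal R$ and take $c$ and $N$ from
  Proposition~\ref{prop:cocycle}. The pair $(\sigma_c,\sigma_1)$ is a
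  quasihomomorphism from $C^*(\Gamma)$ to the compact operators. It
  induces a homomorphism $\iota_\pi\colon K_0(C^*(\Gamma))\to\Z$
  \cite[Section~17.6]{Blackadar}. If $z$ is a projection for which
  $\sigma_c(z)$ and $\sigma_1(z)$ have finite rank, then
  \[
    \iota_\pi[z]=\rank\sigma_c(z)-\rank\sigma_1(z).
  \]
  Let $\pi'\in\mathcal R$. By Theorem~\ref{thm:wang} and
  Lemma~\ref{lem:mackey} we have $\sigma_1(z_{\pi'})=0$, while
  $\sigma_c(z_{\pi'})$ has rank $N$ if $\pi'=\pi$ and is zero
  otherwise. Thus $\iota_\pi[z_{\pi'}]\neq0$ exactly when $\pi'=\pi$.
  This proves independence.

  The regular representation of $\Gamma$ restricts to a multiple of
  the regular representation of the infinite group $\Delta$, which has
  no non-zero finite dimensional subrepresentation. So it annihilates
  each $z_\pi$. Finite dimensional representations do so by
  \eqref{eq:inJ}.
\end{proof}

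\subsection{Asymptotic representations that cannot be completed}

An \emph{asymptotic representation} of $\Gamma$ is a sequence of maps
$\phi_i\colon\Gamma\to U(n_i)$ such that
$\|\phi_i(gg')-\phi_i(g)\phi_i(g')\|\to0$ in operator norm for all
$g,g'\in\Gamma$. It induces a $*$-homomorphism
\[
  \Phi\colon C^*(\Gamma)\to
  \prod_iM_{n_i}(\C)\Big/\bigoplus_iM_{n_i}(\C).
\]
Dadarlat \cite{Dadarlat} used even rational cohomology to find, for
many groups, asymptotic representations that cannot be perturbed to
representations even after genuine representations are added to them.
In the next theorem the added summands are arbitrary.

\begin{theorem}
  \label{thm:asymptotic}
  For each $\pi\in\mathcal R$ there is an asymptotic representation
  $(\phi_i)$ with $\Phi(z_\pi)\neq0$. For such a sequence, there do
  not exist maps $\psi_i\colon\Gamma\to U(m_i)$ and representations
  $\rho_i\colon\Gamma\to U(n_i+m_i)$ such that
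  \[
    \|\phi_i(g)\oplus\psi_i(g)-\rho_i(g)\|\to0
    \quad\text{for all }g\in\Gamma.
  \]
\end{theorem}

\begin{proof}
  Take $c$ and $N$ from Proposition~\ref{prop:cocycle}. Write $\Gamma$
  as an increasing union of finite symmetric sets $B_i$ containing the
  identity, and put $F_i=x_0B_i\subseteq\Omega$. By \eqref{eq:decay},
  \[
    \varepsilon_i(g):=\sup_{x\notin F_i}\|c(x,g)-1\|\to0
    \quad\text{for every }g\in\Gamma.
  \]
  The intersection of a finitely generated linear group with an
  algebraic subgroup is an intersection of subgroups of finite index
  \cite[Lemme principal]{Bergeron}. This applies to
  $\Delta\leq\Gamma$. We may therefore choose finite index subgroups
  $\Gamma_i\supseteq\Delta$ such that the quotient map
  $q_i\colon\Omega\to\Omega_i:=\Gamma_i\backslash\Gamma$ is injective
  on $F_iB_i$. For $y\in\Omega_i$ put
  \[
    c_i(y,g)=
    \begin{cases}
      c(x,g)&\text{if }y=q_i(x)\text{ with }x\in F_i,\\
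      1&\text{if }y\notin q_i(F_i).
    \end{cases}
  \]
  Define unitaries on the finite dimensional space
  $\ell^2(\Omega_i,\C^N)$ by
  \[
    (\phi_i(g)\xi)(y)=c_i(y,g)\,\xi(yg).
  \]
  The injectivity of $q_i$ on $F_iB_i$ gives
  \begin{equation}
    \label{eq:close}
    \|c_i(q_i(x),g)-c(x,g)\|\leq\varepsilon_i(g)
    \quad\text{for all }x\in F_iB_i,\ g\in\Gamma.
  \end{equation}

  Fix $g,g'\in\Gamma$, take $i$ with $g\in B_i$, and let
  $y\in\Omega_i$. If neither $y$ nor $yg$ lies in $q_i(F_i)$, then
  $c_i(y,g)$, $c_i(yg,g')$ and $c_i(y,gg')$ all equal $1$. Otherwise
  $y=q_i(x)$ for some $x$ such that both $x$ and $xg$ lie in $F_iB_i$,
  and we can use \eqref{eq:close} together with the cocycle identity
  for $c$. Taking the supremum over $y$, we get
  \[
    \|\phi_i(gg')-\phi_i(g)\phi_i(g')\|
    \leq\varepsilon_i(g)+\varepsilon_i(g')+\varepsilon_i(gg').
  \]
  So $(\phi_i)$ is an asymptotic representation.

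  The point $q_i(x_0)$ is fixed by $\Delta$. The functions supported
  at this point form a reducing subspace for $\phi_i(\Delta)$, on
  which $\phi_i(\lambda)$ acts as $c(x_0,\lambda)$. This is a
  representation of $\Delta$ that does not depend on $i$ and is
  equivalent to a multiple of $\pi$. Hence $\|\Phi(a)\|\geq\|\pi(a)\|$
  for all $a\in C^*(\Delta)$, and so $\Phi(z_\pi)\neq0$.

  If $\psi_i$ and $\rho_i$ existed, then $\Phi$ would be a direct
  summand of the $*$-homomorphism induced by $(\rho_i)$. The latter
  annihilates $z_\pi$ by \eqref{eq:inJ}, which is a contradiction.
\end{proof}

Kazhdan projections have recently been used to produce non-unitary
isometries, and through them to disprove quasidiagonality; see
\cite{Ozawa}. Theorem~\ref{thm:asymptotic} shows that our projections
survive in norm approximations by matrices, so our argument does not
answer the following.

\begin{question}
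  Is the full C*-algebra of a cocompact lattice in $\Spg(n,1)$
  quasidiagonal?
\end{question}

The bound $n\geq5$ is the best that Theorem~\ref{thm:criterion} can
give. If $G_{v_0}$ has real rank one, so does $H_{w_0}$. Property (T)
then forces $\bH$ to have absolute rank at least three, and so $\bG$
must have absolute rank at least six.

\begin{question}
  Can a lattice in $\Spg(2,1)$, $\Spg(3,1)$, $\Spg(4,1)$ or
  $F_{4(-20)}$ have a residually finite dimensional full C*-algebra?
\end{question}

\end{document}
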